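\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\hErr}{\widehat{\mathrm{Err}}}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\one}{\mathbf{1}}

\title{On the possibility of cross-validation without stability}
\author{Claude}
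\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-validation is meant to estimate the test error of a model fitted to all of the data, but its guarantees assume that the fit is stable or smooth. Can this error be estimated for every learning algorithm? We consider samples whose responses contain some noise, of unknown law, and for which a few unlabeled covariates are available. We show that: (i) the error of every algorithm can be estimated consistently, uniformly over distributions and with no response withheld from the fit, if and only if the loss is learnable online; (ii) consequently squared, absolute and classification errors can always be estimated, whereas the coverage of prediction intervals cannot; and (iii) for squared error, a chained randomization scheme with $K$ refits and $m$ unlabeled covariates has mean squared error $O(1/K+1/m+n^{-1/4})$, where the first two terms are optimal among all procedures. Neither the noise nor the unlabeled covariates can be dispensed with.
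\end{abstract}

\textbf{Keywords:} cross-validation, prediction error, randomization, online learning, minimax rates

\section{Introduction}

After fitting a model to $n$ observations, we would like to know how well that particular model predicts. Cross-validation answers by refitting on subsamples, so it measures the errors of other models. The classical guarantees bridge this gap by assuming that the algorithm is stable \citep{dw79,kr99,be02}. Even for least squares, cross-validation tracks the average error over training sets more closely than the error of the model at hand \citep{bht24}. For unrestricted algorithms, the known results point to impossibility. \citet{lb24} show that black-box tests of the average error have little power unless far more than $n$ observations are available, and \citet{gnsw24} give noiseless problems in which the error of a fitted model cannot be estimated even when the algorithm is known.

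A different way to form folds is to keep the sample size fixed and randomize the responses. For normal means, this leads to the coupled bootstrap \citep{olt24} and to antithetic cross-validation \citep{lps24}. \citet{clp26} ask which joint law of the randomized folds is best. They prove that antithetic correlation is exactly what keeps the randomization variance bounded for smooth estimators, and that it still helps in the presence of finitely many jumps. These schemes, like their extensions by data thinning \citep{dh25}, use a known parametric family for the noise, and the variance analysis uses the regularity of the estimator. A broader question is left open: how should folds be randomized, and what can they achieve, when nothing is assumed about the algorithm and almost nothing about the noise?

We answer this question for out-of-sample error. Our folds replace a few observations by unlabeled covariates with random responses, and they are chained rather than exchangeable. Several ingredients have precedents. \citet{k05} uses unlabeled data to transfer a cross-validation bound to the final classifier, which is informative when the refits agree with it. \citet{gbkl21} bound the error of a classifier that is itself trained with randomly labeled extra points. \citet{o20} uses a slight randomization of the data to choose between two arbitrary denoisers for the binary symmetric channel, and \citet{agsv20} show that a small number of synthetic observations can be statistically undetectable. Progressive validation \citep{bkl99} evaluates the average of a chain of fits, and online learning has been used to answer sequences of linear queries about a data set \citep{hr10}. To our knowledge, no earlier procedure consistently estimates the error of the original fit for arbitrary algorithms. Our results are as follows.

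\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:char} in Section~\ref{sec:char} characterizes the losses for which this is possible: they are those with finite sequential fat-shattering dimension at every scale. For such losses a black-box procedure succeeds. For all others, every estimator fails, even one that knows the algorithm and the covariate distribution. The coverage of a prediction interval is of the second kind.
\item For the standard losses, Theorem~\ref{thm:hilbert} in Section~\ref{sec:minimax} gives an explicit estimator with a nonasymptotic, dimension-free error bound. For squared error, Theorem~\ref{thm:minimax} shows that its dependence on the number of refits and on the number of unlabeled covariates is minimax optimal, and that both noise and unlabeled covariates are necessary.
\item Proposition~\ref{prop:fixed} in Section~\ref{sec:ext} extends the upper bounds to fixed designs with heterogeneous responses, when the labeled units are chosen at random.
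\end{enumerate}

\section{Prediction error and chained randomization}

\subsection{Problem setup and estimand}

Let $\X$, $\Y$ and $\A$ be standard Borel spaces of covariates, responses and predictions, with $\X$ uncountable, and let $\ell:\Y\times\A\to[0,1]$ be a Borel loss. We observe a sample $S=((X_i,Y_i))_{i\le n}$ of independent draws from an unknown distribution $P$, together with $m$ further independent covariates from its marginal $P_X$. An \emph{algorithm} $g$ maps any finite data set $S'$ to a predictor $g_{S'}:\X\to\A$. We assume only that $g_{S'}(x)$ is measurable in $(S',x)$; randomized algorithms are covered by fixing the seed. The estimand is the test error of the model fitted to all of $S$,
\[
\Err(g_S),\qquad\text{where}\qquad \Err(f)=\int \ell(y,f(x))\,P(\rd x,\rd y).
\]
We place a single condition on $P$.

\begin{assumption}[Noise floor]
\label{ass:floor}
For a known probability measure $Q$ on $\Y$ and some $\eta\ge0$, the conditional law of the response satisfies $P(\cdot\mid x)\ge\eta Q$ for every $x$.
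\end{assumption}

With $k$ classes and $Q$ uniform, this says that every class has conditional probability at least $\eta/k$. It also holds, with some $\eta>0$ and $Q$ uniform on an interval, for a bounded regression function observed with normal, Laplace or Student noise. The regression function and the noise law are otherwise unrestricted and unknown.

\subsection{Cross-validation procedures}

A \emph{procedure with $K$ refits} sees $S$, the unlabeled covariates and $g_S$. It may run $g$ on $K\ge1$ further data sets of any size, chosen adaptively and at random, and inspect the resulting predictors. It then returns an estimate $\hErr$. This class contains ordinary and repeated cross-validation, the bootstrap, and every scheme that perturbs the responses, whatever the joint law of the perturbations. We write
\[
\mathcal E(n,m,K)=\inf_{\hErr}\ \sup_{g,P}\ \E\big\{\hErr-\Err(g_S)\big\}^2,
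\]
where the infimum is over such procedures, and the supremum is over all algorithms and all $P$ satisfying Assumption~\ref{ass:floor} with the given $Q$ and $\eta$.

\subsection{A chained randomization scheme}

Fix an integer $b$ with $1\le b\le\min(n,m/2)$. Take $b$ of the unlabeled covariates as a spare set $W^0$, and call the other $m-b$ the evaluation set $U$. Starting from $S^0=S$, repeat the following for $k=1,2,\ldots$.
\begin{enumerate}
\item Draw $b$ distinct positions of $S^{k-1}$ uniformly at random, in random order. The pairs at these positions form the $k$th test fold.
\item Obtain $S^k$ by overwriting these positions with the covariates in $W^{k-1}$, each paired with a fresh draw from $Q$.
\item Let $W^k$ consist of the covariates of the $k$th test fold.
\end{enumerate}
Write $g^k=g_{S^k}$, and let $\xi_k$ be the average loss of $g^k$ on the $k$th test fold. Every training set has size $n$, none uses $U$, and $\Omega_k=(S^k,W^k,U)$ is a time-homogeneous Markov chain. Define the error on the evaluation set by
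\[
L(f)=\frac1{|U|}\sum_{x\in U}\int\ell(y,f(x))\,P(\rd y\mid x).
\]

\begin{lemma}[The chain is nearly stationary]
\label{lem:chain}
Let Assumption~\ref{ass:floor} hold with $\eta>0$, and set $\tau=b/\sqrt{\eta n}$.
\begin{enumerate}[label=(\roman*)]
\item The laws of $\Omega_k$ and $\Omega_0$ are within $k\tau$ in total variation.
\item $\E\{\xi_1-L(g^1)\}^2\le 1/b$ and $\E\{L(g^0)-\Err(g^0)\}^2\le1/(4b)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{prf:chain}. Part (i) says that no algorithm can reliably tell a randomized training set from a real one. It does not say that $g^k$ is close to $g^0$, and for an unstable algorithm the average of the $\xi_k$ may be far from $\Err(g^0)$.

We therefore read the chain backwards, as an online prediction problem. Using only the folds beyond $k$, we forecast $L(g^k)$, and then receive $\xi_k$ as feedback. A forecaster with small regret is accurate in most rounds. The last round concerns $g^0$ and has no feedback, but by near stationarity it behaves like any other round.

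\section{Necessity and sufficiency of online learnability}
\label{sec:char}

We recall two notions from online learning \citep{rst15}. For a sign vector $\epsilon$, write $\epsilon_{<t}=(\epsilon_1,\ldots,\epsilon_{t-1})$. A \emph{tree of depth $D$} assigns a prediction $a_v\in\A$ to every sign string $v$ of length less than $D$. It is \emph{$\gamma$-shattered} if there are numbers $s_v$ and responses $y_\epsilon\in\Y$ such that
\begin{equation}
\label{eq:shatter}
\epsilon_t\big\{\ell(y_\epsilon,a_{\epsilon_{<t}})-s_{\epsilon_{<t}}\big\}\ge\gamma/2
\qquad\text{for all }\epsilon\in\{\pm1\}^D\text{ and }t\le D.
\end{equation}
The \emph{sequential fat-shattering dimension} $\fat_\gamma(\ell)$ is the supremum of the depths of $\gamma$-shattered trees. The \emph{sequential Rademacher complexity} is
\[
\Rad_T=\sup\ \E\sup_{y\in\Y}\frac1T\sum_{t=1}^T\epsilon_t\,\ell(y,a_{\epsilon_{<t}}),
\]
where the signs are independent and uniform and the outer supremum is over trees of depth $T$. \citet{rst15} prove that $\Rad_T\to0$ if and only if $\fat_\gamma(\ell)<\infty$ for all $\gamma>0$. In that case we call the loss \emph{learnable online}. This property involves only the loss, and not the covariates or any class of predictors.

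\begin{theorem}[When cross-validation is possible]
\label{thm:char}
Fix $\ell$, $Q$ and $\eta\in(0,1)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The loss $\ell$ is learnable online.
\item $\mathcal E(n,m_n,K_n)\to0$ whenever $m_n\to\infty$ and $K_n\to\infty$, however slowly.
\item For every algorithm $g$ and covariate distribution $P_X$, there are estimators of $\Err(g_S)$, allowed to depend on $g$ and $P_X$, whose mean squared error tends to zero uniformly over all $P$ that have marginal $P_X$ and satisfy Assumption~\ref{ass:floor}.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{prf:char}. It combines the two finite-sample results below.

For sufficiency, we run the minimax forecaster of \citet{c65} and \citet{rss12} at every evaluation point, with a single feedback sign shared by all points. Write $\ell_a=\ell(\cdot,a)$ and, for bounded $F:\Y\to\R$, define
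\[
V_0(F)=\sup_yF(y),\qquad V_{r+1}(F)=\sup_{a\in\A}\tfrac12\big\{V_r(F+\ell_a)+V_r(F-\ell_a)\big\}.
\]
Let $T=K+1$. For each $j\in\{0,\ldots,K\}$, make a pass through $g^j,g^{j-1},\ldots,g^0$, starting with $F^x=0$ for every $x\in U$. In round $t$ the current fit is $g^k$ with $k=j+1-t$, and the forecast is
\begin{equation}
\label{eq:forecast}
\bar p_t=\frac1{|U|}\sum_{x\in U}p_t(x),\qquad
p_t(x)=\tfrac12\big\{V_{T-t}(F^x+\ell_{g^k(x)})-V_{T-t}(F^x-\ell_{g^k(x)})\big\}.
\end{equation}
If $k\ge1$, set $\sigma_t=1$ when $\xi_k\ge\bar p_t$ and $\sigma_t=-1$ otherwise, and add $\sigma_t\ell_{g^k(x)}$ to each $F^x$. The pass returns its forecast for $g^0$. Let $\cv$ be the average of the $K+1$ returned values. It uses $K$ refits.

\begin{theorem}[Sufficiency]
\label{thm:upper}
Under Assumption~\ref{ass:floor} with $\eta>0$, every algorithm satisfies
\[
\E\big|\cv-\Err(g_S)\big|\le\Rad_{K+1}+\frac3{\sqrt b}+\frac{3Kb}{\sqrt{\eta n}}.
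\]
\end{theorem}

\begin{theorem}[Necessity]
\label{thm:lower}
Suppose that $\fat_\gamma(\ell)\ge4\sqrt{\eta n}+\log_2n+4\gamma^{-2}+4$. There are a covariate distribution $P_X$, not depending on $n$, and a deterministic, permutation-invariant algorithm $g$ such that every estimator, even one that knows $g$ and $P_X$, satisfies
\[
\sup_P\ \E\big|\hErr-\Err(g_S)\big|\ge2^{-10}(1-\eta)\gamma .
\]
The supremum is over $P$ that have marginal $P_X$ and satisfy Assumption~\ref{ass:floor}.
\end{theorem}

The proofs are given in Appendices~\ref{prf:upper} and~\ref{prf:lower}. The lower bound starts from the observation, also used by \citet{gnsw24}, that linear equations over a finite field can leave an ambiguity at one prescribed sample size. Noise defeats a single such construction, because the number of uncorrupted observations is random on the scale $\sqrt{\eta n}$. A deep shattered tree restores it, by providing one level of ambiguity for each likely value of this number.

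\begin{example}[Coverage of prediction intervals]
\label{ex:coverage}
Let $\Y=[0,1]$, let predictions be closed intervals, and take $\ell(y,a)=\one\{y\notin a\}$. Then $\Err(g_S)$ is the training-conditional miscoverage studied by \citet{bb23}. For a sign string $v$, put $y_v=\frac12+\sum_tv_t2^{-t-1}$ and $a_v=[0,y_v]$. Condition~\eqref{eq:shatter} holds with $s_v=1/2$ and $\gamma=1$ at every depth. Thus, for every $n$, some interval method has a coverage that cannot be estimated with expected absolute error below $2^{-10}(1-\eta)$. Since intervals have VC dimension two, the sequential dimension in Theorem~\ref{thm:char} cannot be replaced by its classical counterpart.
\end{example}

\section{Minimax optimal cross-validation for standard losses}
\label{sec:minimax}

Most losses used in practice have an inner-product form, for which a simpler forecaster is available.

\begin{assumption}[Inner-product loss]
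\label{ass:hilbert}
There are a separable Hilbert space $\mathbb H$ and measurable maps $\phi:\Y\to\mathbb H$ and $\psi:\A\to\mathbb H$ such that $\ell(y,a)=\langle\phi(y),\psi(a)\rangle$, $\|\phi(y)\|\le B$ and $\|\psi(a)\|\le1$.
\end{assumption}

\begin{example}[Lipschitz losses]
\label{ex:lip}
Let $\Y=[0,1]$ and let $\ell$ be $\lambda$-Lipschitz in $y$. The identity $\ell(y,a)=\ell(0,a)+\int_0^1\one\{t<y\}\,\partial_t\ell(t,a)\,\rd t$ gives Assumption~\ref{ass:hilbert} with $\mathbb H=\R\oplus L_2[0,1]$ and $B^2=2(1+\lambda^2)$. This covers squared error, absolute error and the quantile loss.
\end{example}

\begin{example}[Classification]
For any number of classes, $\one\{y\ne a\}=\langle(1,e_y),(1,-e_a)\rangle$, where the $e_y$ are orthonormal. Hence Assumption~\ref{ass:hilbert} holds with $B=2$.
\end{example}

Give $\mathbb H^U$ the inner product obtained by averaging over $x\in U$, and represent the $k$th fit by $h^k=(\psi(g^k(x)))_{x\in U}$. Let $\Pi$ be the projection onto the ball of radius $B$. For each $j\in\{0,\ldots,K\}$, start from $v=0$ and apply the update
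\begin{equation}
\label{eq:update}
v\leftarrow\Pi\big[v+\{\xi_k-\langle h^k,v\rangle\}h^k\big],\qquad k=j,j-1,\ldots,1,
\end{equation}
and call the result $v_j$. Our estimator is
\[
\widetilde{\cv}=\frac1{K+1}\sum_{j=0}^K\langle h^0,v_j\rangle .
\]
It depends on the data only through the fold errors and the Gram matrix of $h^0,\ldots,h^K$.

\begin{theorem}[Error bound for inner-product losses]
\label{thm:hilbert}
Under Assumption~\ref{ass:floor} with $\eta>0$ and Assumption~\ref{ass:hilbert}, every algorithm satisfies
\[
\E\big\{\widetilde{\cv}-\Err(g_S)\big\}^2\le\frac{2B^2}{K+1}+\frac3b+\frac{8B^2b}{\sqrt{\eta n}}.
\]
\end{theorem}

The proof is given in Appendix~\ref{prf:hilbert}. With $K$, $b$ and $m$ of order $(\eta n)^{1/4}$, the bound is $O\{(\eta n)^{-1/4}\}$. Markov's inequality then yields confidence intervals of vanishing width for the error of the fitted model, valid for every algorithm and in any covariate dimension. The next result shows that each of the three resources is needed.

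\begin{theorem}[Minimax rates for squared error]
\label{thm:minimax}
Let $\Y=\A=[-1,1]$ and $\ell(y,a)=(y-a)^2/4$, and let $Q$ be uniform. There are universal constants $0<c<C$ such that, for all $n,K\ge1$, $m\ge0$ and $\eta\in[0,1/2]$,
\[
c\left\{\frac1K+\frac1{m+1}+\frac1{1+(\eta n)^{1/2}}\right\}
\le\mathcal E(n,m,K)\le
C\left\{\frac1K+\frac1{m+1}+\frac1{1+(\eta n)^{1/4}}\right\}.
\]
\end{theorem}

The proof is given in Appendix~\ref{prf:minimax}. Consistent estimation is therefore possible if and only if $K$, $m$ and $\eta n$ all diverge. Whenever $\min(K,m)\le(\eta n)^{1/4}$, which includes any fixed number of folds in a large sample, the minimax mean squared error is of exact order $1/K+1/(m+1)$. In this regime no other joint law of the folds, adaptive or not, improves on the chain by more than a constant factor.

\section{Extensions beyond identically distributed data}
\label{sec:ext}

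Consider $n+m$ distinct, fixed design points $x_i$, which the algorithm may know in advance. Their responses are independent, with arbitrary laws $P(\cdot\mid x_i)\ge\eta Q$. Suppose that the units are put in uniformly random order and that the first $n$ are labeled. For a fit $f$, let $\Err(f)$ now denote the average of $\int\ell(y,f(x_i))\,P(\rd y\mid x_i)$ over the $m$ units outside its training set.

\begin{proposition}[Fixed designs with random labeling]
\label{prop:fixed}
In this model, Lemma~\ref{lem:chain} and Theorems~\ref{thm:upper} and~\ref{thm:hilbert} hold as stated.
\end{proposition}

Indeed, Appendix~\ref{prf:chain} proves the lemma in both models, and the two theorems use the sampling model only through the lemma.

Our results have three limitations. First, we have not determined the exponent of $\eta n$ in Theorem~\ref{thm:minimax} when refits and unlabeled covariates are plentiful; it lies between $1/4$ and $1/2$. Second, the forecaster~\eqref{eq:forecast} need not be efficiently computable, although the update~\eqref{eq:update} is. Third, we treat error at new covariates, which differs from the in-sample estimand of \citet{clp26}.

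\appendix

\section{Proofs}

Total variation distance is the supremum over events. Changing a law by $\tau$ in this distance changes the mean of a $[0,c]$-valued variable by at most $c\tau$. In the lower bounds we use countably many bits as covariates, which is allowed because all uncountable standard Borel spaces are isomorphic.

\subsection{Proof of Lemma~\ref{lem:chain}}
\label{prf:chain}

We treat the identically distributed model and the model of Section~\ref{sec:ext} together. In both, the $n+m$ covariates are exchangeable, and the responses are independent given the covariates.

(i) Let $I$ be the positions drawn in the first step. This step rearranges the covariates by a permutation determined by $I$. By exchangeability, the rearranged covariates have the original law and are independent of $I$. Condition on them, and let $P_i$ be the response law at the covariate in training position $i$. The responses in $\Omega_0$ have law $\bigotimes_iP_i$. Those in $\Omega_1$ have likelihood ratio
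\[
\Lambda(y)=\E_I\prod_{i\in I}r_i(y_i),\qquad r_i=\frac{\rd Q}{\rd P_i}\le\frac1\eta,
\]
with respect to this law. Let $I'$ be an independent copy of $I$. Since $\int r_i\,\rd P_i=1$ and $\int r_i^2\,\rd P_i\le1/\eta$,
\[
\int\Lambda^2\,\rd\Big(\bigotimes_iP_i\Big)\le\E\,\eta^{-|I\cap I'|}\le\Big\{1+\frac bn\Big(\frac1\eta-1\Big)\Big\}^b\le e^{\tau^2}.
\]
The middle inequality holds because convex functions of a hypergeometric variable have smaller mean than those of the corresponding binomial variable \citep[Theorem 4]{h63}. The total variation distance is thus at most $\frac12(e^{\tau^2}-1)^{1/2}$. This is at most $\tau$ when $\tau\le1$, and the claim is trivial when $\tau>1$. A Markov kernel does not increase total variation, so consecutive states $\Omega_k$ and $\Omega_{k+1}$ also have laws within $\tau$. The triangle inequality proves (i).

(ii) Condition on $S^1$. In the identically distributed model, $\xi_1$ and $L(g^1)$ are each an average of at least $b$ independent $[0,1]$-valued variables with mean $\Err(g^1)$. In the fixed-design model, each is an average over at least $b$ units drawn without replacement from those outside $S^1$, with independent responses. The mean is again $\Err(g^1)$, and the variance is no larger than under sampling with replacement. In both models, each quantity therefore has conditional variance at most $1/(4b)$, and the triangle inequality in $L_2$ gives the first bound. The same argument, conditional on $S^0$, gives the second. \qed

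\subsection{Proof of Theorem~\ref{thm:upper}}
\label{prf:upper}

The values $V_r$ in~\eqref{eq:forecast} are upper semianalytic functions of the predictions seen so far, so the forecasts are universally measurable \citep[Chapter 7]{bs78}. Each $V_r$ is monotone and satisfies $V_r(F+c)=V_r(F)+c$ for constants $c$. Hence $p_t(x)\in[0,1]$. Backward induction gives $V_T(0)=T\Rad_T$.

For the analysis only, extend the chain to $T=K+1$ steps and make one pass through $g^T,\ldots,g^1$. Round $t$ concerns the fit with index $k(t)=T+1-t$. Let $F^x_t$ be the value of $F^x$ after this round, and put $a=g^{k(t)}(x)$. For either value of $\sigma_t$,
\[
V_{T-t}(F^x_t)-\sigma_tp_t(x)
=\tfrac12\big\{V_{T-t}(F^x_{t-1}+\ell_a)+V_{T-t}(F^x_{t-1}-\ell_a)\big\}
\le V_{T-t+1}(F^x_{t-1}).
\]
Summing over $t$ shows that, for every $x\in U$ and $y\in\Y$,
\[
\sum_{t=1}^T\sigma_t\big\{\ell(y,g^{k(t)}(x))-p_t(x)\big\}\le T\Rad_T.
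\]
Integrate over $y$ with respect to $P(\cdot\mid x)$ and average over $x\in U$. With $e_t=L(g^{k(t)})-\bar p_t$, this gives $\sum_t\sigma_te_t\le T\Rad_T$.

Let $\zeta_k=\xi_k-L(g^k)$. Since $\sigma_t$ is the sign of $e_t+\zeta_{k(t)}$, we have $\sigma_te_t\ge|e_t|-2|\zeta_{k(t)}|$. Therefore
\begin{equation}
\label{eq:regret}
\frac1T\sum_{t=1}^T|e_t|\le\Rad_T+\frac2T\sum_{k=1}^T|\zeta_k|.
\end{equation}

We now compare this pass with those used by the estimator. Let $e^{(j)}$ be $L(g^0)$ minus the value returned by the pass that starts at $g^j$. Then $e_t$ is the same function of the chain started from $\Omega_{k(t)}$ as $e^{(t-1)}$ is of the chain started from $\Omega_0$. Likewise, $\zeta_k$ is the same function of the chain started from $\Omega_{k-1}$ as $\zeta_1$ is of the chain started from $\Omega_0$. All these variables lie in $[-1,1]$, so Lemma~\ref{lem:chain} yields
\[
\E|e^{(t-1)}|\le\E|e_t|+k(t)\tau,\qquad \E|\zeta_k|\le b^{-1/2}+(k-1)\tau.
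\]
Combining these bounds with~\eqref{eq:regret},
\[
\E|\cv-L(g^0)|\le\frac1T\sum_{j=0}^K\E|e^{(j)}|\le\Rad_T+\frac2{\sqrt b}+\Big(\frac{3K}2+1\Big)\tau.
\]
Finally, $3K/2+1\le3K$, and $\E|L(g^0)-\Err(g^0)|\le1/(2\sqrt b)$ by Lemma~\ref{lem:chain}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{prf:lower}

\emph{Preparing the tree.}
Take a $\gamma$-shattered tree whose depth is at least the stated bound. By~\eqref{eq:shatter}, its leaf responses $y_\epsilon$ are distinct. Let $r=\lceil\log_2(4n)\rceil$. Among the $2^r$ subtrees rooted at depth $r$, one has a set of leaf responses with $Q$-measure at most $1/(4n)$. Keep only this subtree. Its depth satisfies $D\ge4\sqrt{\eta n}+4\gamma^{-2}+1$.

Fix $a_*\in\A$. For uniform $\epsilon\in\{\pm1\}^D$, set
\[
\gamma_t=\E\big[\epsilon_t\,\ell(y_\epsilon,a_{\epsilon_{<t}})\big],\qquad
\gamma_t^*=\E\big[\epsilon_t\,\ell(y_\epsilon,a_*)\big].
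\]
Condition~\eqref{eq:shatter} gives $\gamma_t\ge\gamma/2$, and Bessel's inequality gives $\sum_t(\gamma_t^*)^2\le1/4$. Hence $\gamma_t-\gamma_t^*\ge\gamma/4$ at all but at most $4\gamma^{-2}$ levels. Let $\mathcal N$ be the set of integers in $[0,n]$ within $2\sqrt{\eta n}$ of $(1-\eta)n$. Since $|\mathcal N|\le4\sqrt{\eta n}+1$, we can choose levels $t(k)$, $k\in\mathcal N$, strictly increasing in $k$, with
\begin{equation}
\label{eq:gap}
\gamma_{t(k)}-\gamma^*_{t(k)}\ge\gamma/4 .
\end{equation}

\emph{The distributions.}
Let the covariate be an infinite sequence of fair bits. Use disjoint blocks of it to define $z_1,\ldots,z_D\in\F_2$ and $x_k\in\F_2^{k+1}$ for $k\in\mathcal N$. The unknown parameter is $\beta=(\beta_k)_{k\in\mathcal N}$, with $\beta_k\in\F_2^{k+1}$, and we give it the uniform prior. Define a path in the tree by
\[
\epsilon_{t(k)}(x)=(-1)^{z_{t(k)}+\langle\beta_k,x_k\rangle}\quad(k\in\mathcal N),\qquad
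\epsilon_t(x)=(-1)^{z_t}\quad\text{at all other levels}.
\]
For every $\beta$, the path $\epsilon(X)$ is uniform. With probability $1-\eta$ an observation is \emph{clean}, with $Y=y_{\epsilon(X)}$. Otherwise $Y$ is drawn from $Q$. Assumption~\ref{ass:floor} holds. We reveal to the estimator which observations are clean, which can only help it.

\emph{A good event.}
Each clean response identifies its leaf. It therefore provides one linear equation for each $\beta_k$, and the coefficient vectors are independent and uniform. Let $N$ be the number of clean observations, and let $G$ be the event on which
\begin{enumerate}[label=(\alph*)]
\item $N\in\mathcal N$, and no other response is a leaf of the subtree;
\item the equations determine $\beta_k$ for every $k\in\mathcal N$ with $k<N$, and they have exactly two solutions for $\beta_N$.
\end{enumerate}
By Chebyshev's inequality and a union bound, (a) has probability at least $1/2$. For (b), we use $1-s\ge4^{-s}$ on $[0,1/2]$. For $k<N$, a uniform $N\times(k+1)$ binary matrix has full column rank with probability
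\[
\prod_{i=N-k}^{N}(1-2^{-i})\ge4^{-2^{1-(N-k)}},
\]
and the product of these bounds over $k<N$ is at least $1/16$. A uniform $N\times(N+1)$ matrix has full row rank with probability at least $\prod_{i\ge2}(1-2^{-i})\ge1/2$. The matrices are independent of one another and of the responses that are not clean. Thus $\PP(G)\ge1/64$.

\emph{The algorithm.}
The algorithm treats an observation as clean when its response is a leaf, and solves the resulting equations. If their number is not in $\mathcal N$, or if (b) fails, it returns the constant $a_*$. Otherwise let $t=t(N)$. The algorithm knows the function $\epsilon_{<t}(\cdot)$. It also has two candidates $u$ and $u'$ for the function $\epsilon_t(\cdot)$, which it orders lexicographically by their coefficients. It returns
\[
g_S(x)=\begin{cases}a_{\epsilon_{<t}(x)}&\text{if }u(x)=1\text{ and }u'(x)=-1,\\ a_*&\text{otherwise.}\end{cases}
\]
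This rule is deterministic and permutation invariant, and it does not use $\beta$.

\emph{The remaining uncertainty.}
On $G$, the algorithm identifies the clean observations correctly. The posterior of $\beta$ is uniform on the product of the solution sets. It is therefore invariant under exchanging the two solutions for $\beta_N$ while keeping the other $\beta_k$ fixed.

Compare two parameters related by this exchange. For a new covariate $X$, the pair $(u(X),u'(X))$ is uniform on $\{\pm1\}^2$, and it is independent of the signs at all other levels. The clean response is the same under both parameters where $u=u'$. The region $\{u=1,u'=-1\}$ contributes $\frac14\cdot2\gamma_t$ to the difference of the clean errors, and the region $\{u=-1,u'=1\}$ contributes $-\frac14\cdot2\gamma_t^*$. The responses drawn from $Q$ contribute nothing to the difference. By~\eqref{eq:gap}, the two values of $\Err(g_S)$ differ by
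\[
(1-\eta)\,\frac{\gamma_t-\gamma_t^*}2\ge\frac{(1-\eta)\gamma}8 .
\]
On $G$, every estimator thus has posterior expected absolute error at least $(1-\eta)\gamma/16$. Multiplying by $\PP(G)\ge1/64$ bounds the Bayes risk, and hence the maximum risk, as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:char}}
\label{prf:char}

Suppose that (i) holds, so that $\Rad_T\to0$. Choose $K'\le K_n$ and $b\le m_n/2$ tending to infinity so slowly that $K'b/\sqrt n\to0$. The error of $\cv$ is bounded by one, so Theorem~\ref{thm:upper}, applied with $K'$ refits, gives (ii). Statement (ii) implies (iii), because an estimator that knows $g$ and $P_X$ can simulate the unlabeled covariates and the refits.

If (i) fails, then $\fat_\gamma(\ell)=\infty$ for some $\gamma>0$, and Theorem~\ref{thm:lower} applies to every $n$ with the same $P_X$. Combine its algorithms, one for each sample size, into a single algorithm. This contradicts (iii). \qed

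\subsection{Proof of Theorem~\ref{thm:hilbert}}
\label{prf:hilbert}

Let $\mu=(\int\phi(y)\,P(\rd y\mid x))_{x\in U}$. Then $\|\mu\|\le B$, $\|h^k\|\le1$ and $L(g^k)=\langle h^k,\mu\rangle$. Define
\[
\Phi_j=\E\|v_j-\mu\|^2,\qquad d_j=\langle h^0,v_j-\mu\rangle,
\]
where the chain is extended by one step to define $v_{K+1}$.

Let $v'$ be the iterate obtained from the updates $k=j+1,\ldots,2$, so that $v_{j+1}$ is the update of $v'$ with $k=1$. Put $d'=\langle h^1,v'-\mu\rangle$ and $\zeta=\xi_1-L(g^1)$. Since $\Pi$ is a contraction that fixes $\mu$, the usual calculation for online least squares \citep{clw96} gives
\begin{align*}
\|v_{j+1}-\mu\|^2&\le\|v'-\mu+(\zeta-d')h^1\|^2\\
&\le\|v'-\mu\|^2+2(\zeta-d')d'+(\zeta-d')^2
=\|v'-\mu\|^2-(d')^2+\zeta^2 .
\end{align*}
The variable $\|v'-\mu\|^2-(d')^2$ lies in $[0,4B^2]$. It is the same function of the chain started from $\Omega_1$ as $\|v_j-\mu\|^2-d_j^2$ is of the chain started from $\Omega_0$. By Lemma~\ref{lem:chain},
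\[
\Phi_{j+1}\le\Phi_j-\E d_j^2+4B^2\tau+1/b .
\]
Summing over $j=0,\ldots,K$ and using $\Phi_0\le B^2$, we obtain
\[
\E\big\{\widetilde{\cv}-L(g^0)\big\}^2\le\frac1{K+1}\sum_{j=0}^K\E d_j^2\le\frac{B^2}{K+1}+4B^2\tau+\frac1b .
\]
The result follows from $(s+t)^2\le2s^2+2t^2$ and $\E\{L(g^0)-\Err(g^0)\}^2\le1/(4b)$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}
\label{prf:minimax}

The upper bound is trivial if $m<2$ or $\eta n<1$, because $\mathcal E\le1$. Otherwise it follows from Example~\ref{ex:lip}, after rescaling, and Theorem~\ref{thm:hilbert} with $b=\lfloor\min\{m/2,(\eta n)^{1/4}\}\rfloor$.

It suffices to prove the three terms of the lower bound separately. In each construction, $Y=f(X)$ with probability $1-\eta$ for some $f:\X\to\{\pm1\}$, and otherwise $Y$ is drawn from $Q$. Since $Q$ has mean zero, any predictor $h$ satisfies
\begin{equation}
\label{eq:sq}
\Err(h)=\frac14\Big(1-\frac{2\eta}3\Big)+\frac14\int h^2\,\rd P_X-\frac{1-\eta}2\int hf\,\rd P_X .
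\end{equation}

\medskip\noindent\emph{The number of refits.}
Let $P_X$ be uniform on a set $\X_M$ of $M$ points. Draw independent uniformly random functions $f_1,\ldots,f_{2K+1}:\X_M\to\{\pm1\}$, and let $f=\operatorname{sign}(\sum_jf_j)$. For each $C\subseteq\X_M$, independently draw a uniform index $J_C\in\{1,\ldots,2K+1\}$ and a uniform sign $s_C$. Given a data set whose covariates in $\X_M$ form the set $C$, the algorithm returns the function equal to $s_Cf_{J_C}$ on $\X_M\setminus C$ and to zero elsewhere. This defines a prior on pairs $(g,P)$.

Let $C_0$ be the set of covariates in $S$, and put $J=J_{C_0}$. Let $G$ be the event that no refit has both $C\ne C_0$ and $J_C=J$. The index attached to a new set is independent of everything seen before, so $\PP(G)\ge1-K/(2K+1)\ge1/2$.

Consider the map that changes the sign of $s_{C_0}$ and of $f_J(x)$ for every $x\notin C_0$. It is a measure-preserving involution of the underlying probability space. It leaves unchanged the sample, the unlabeled covariates and the fit $g_S$, as well as any refit with $C=C_0$ or $J_C\neq J$. By induction over the refits, it preserves the event $G$, and it preserves $\hErr$ on $G$. By~\eqref{eq:sq}, it changes $\Err(g_S)$ in absolute value by
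\[
\Delta=\frac{1-\eta}M\,\#\Big\{x\in\X_M\setminus C_0:\ \sum_{j\ne J}f_j(x)=0\Big\}.
\]
Hence the Bayes mean squared error is at least $\E[\Delta^2\one_G]/4$. As $M\to\infty$,
\[
\Delta\to(1-\eta)\binom{2K}K4^{-K}\ge\frac1{4\sqrt K}\quad\text{in probability}.
\]
Therefore $\mathcal E(n,m,K)\ge1/(128K)$.

\medskip\noindent\emph{The number of unlabeled covariates.}
Let $f\equiv1$ and $\delta=1/(4\sqrt{m+1})$. Draw independent uniform signs $\theta_1,\theta_2,\ldots$, and let $X\in\{\pm1\}^{\mathbb N}$ have independent coordinates with means $\delta\theta_j$. The algorithm finds the first coordinate $J$ whose sum over the training set has absolute value at most one, and returns $g_S(x)=x_J$. Such a coordinate exists almost surely. This algorithm is fixed, so refits provide no information. By~\eqref{eq:sq}, $\Err(g_S)$ equals a constant minus $(1-\eta)\delta\theta_J/2$.

Let $Z$ be the sum of coordinate $J$ over all $n+m$ covariates. The posterior factorizes over coordinates and $J$ is a function of the data, so the posterior mean of $\theta_J$ is $\tanh(Z\operatorname{artanh}\delta)$. Given $\theta$ and $S$, the unlabeled covariates contribute $m$ independent signs with mean $\pm\delta$. Hence
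\[
\E Z^2\le2(1+m+m^2\delta^2)\le\tfrac{17}8(m+1).
\]
Using $\operatorname{artanh}\delta\le2\delta$, the expected posterior variance of $\theta_J$ is at least $1-4\delta^2\,\E Z^2\ge15/32$. Thus
\[
\mathcal E(n,m,K)\ge\frac{\delta^2}{16}\cdot\frac{15}{32}\ge\frac1{600(m+1)}.
\]

\medskip\noindent\emph{The amount of noise.}
Let $N$ be the number of clean observations. By Chebyshev's inequality, some integer $k$ satisfies $\PP(N=k)\ge\frac34(4\sqrt{\eta n}+1)^{-1}$. Let $X=(z,x')$ be uniform on $\F_2\times\F_2^{k+1}$, and let $f(X)=(-1)^{z+\langle\beta,x'\rangle}$ with $\beta$ uniform. Almost surely, the clean observations are exactly those with response $\pm1$. The algorithm returns the function $f$ given by the lexicographically first $\beta$ consistent with them, and returns zero if there is none. Again the algorithm is fixed, and here the unlabeled covariates carry no information about $\beta$.

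Given $N=k$, the equations have exactly two solutions with probability at least $1/2$, as in Appendix~\ref{prf:lower}. The two solutions are equally likely a posteriori, and the corresponding functions are orthogonal in $L_2(P_X)$. By~\eqref{eq:sq}, they give values of $\Err(g_S)$ that differ by $(1-\eta)/2\ge1/4$. The posterior variance is then at least $1/64$, and so
\[
\mathcal E(n,m,K)\ge\frac3{512\,(4\sqrt{\eta n}+1)}.
\]
This completes the proof. \qed

\end{document}
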